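\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Mat}{\mathbb M}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\Wick}{\mathcal W}
\newcommand*{\Quot}{\mathcal Q}
\newcommand*{\Toep}{\mathcal T}
\newcommand*{\Cuntz}{\mathcal O}
\newcommand*{\Fock}{\mathcal F}
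\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Imag}{Im}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}

\title{The stability region of the Cuntz--Toeplitz relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A self-adjoint operator $T$ on $\C^d\otimes\C^d$ defines Wick
  relations that deform those of the Cuntz--Toeplitz algebra.  We show
  that the universal $\Cst$-algebra stays the same for all $T$ with
  $-\alpha\le T\le\beta$, where $\alpha,\beta\ge0$, if and only if
  $\alpha+\beta<1$.  This replaces the stability bound $\sqrt2-1$ of
  J\o rgensen, Schmitt and Werner by the optimal bound $1/2$, and by
  $1$ for positive or negative $T$.  We prove nuclearity and
  faithfulness of the Fock representation also for $\alpha+\beta=1$,
  provided $\norm T<1$.  No braid relation is assumed.
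\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Cuntz--Toeplitz algebra $\Toep_d$ is generated by $d$ isometries
with orthogonal ranges.  Its quotient by the compact operators is the
Cuntz algebra $\Cuntz_d$ (see~\cite{Cuntz}).  J\o rgensen, Schmitt and
Werner \cite{JSW1,JSW2} studied how far the relations of $\Toep_d$ may
be deformed without changing the $\Cst$-algebra.  Their deformations
are the following.  Throughout this article, $2\le d<\infty$ and
$H=\C^d$ with the standard basis $e_1,\dotsc,e_d$.

\begin{definition}
  \label{def:Wick}
  Let $T$ be a self-adjoint operator on $H\otimes H$.  The \emph{Wick
  relations} for $T$ are
  \begin{equation}
    \label{eq:Wick}
    a_i^*a_j=\delta_{ij}1+\sum_{k,l=1}^d
    \langle e_i\otimes e_k\mid T(e_j\otimes e_l)\rangle\,a_ka_l^*,
    \qquad 1\le i,j\le d.
  \end{equation}
  Let $\Wick(T)$ be the universal unital $\Cst$-algebra for these
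  relations, if it exists.  A \emph{Fock representation} is a
  representation with a cyclic unit vector $\Omega$ such that
  $a_i^*\Omega=0$ for all $i$.
\end{definition}

Thus $\Wick(0)=\Toep_d$.  Two results in~\cite{JSW2} concern general
coefficient operators.  First, the inner product in the Fock
representation is positive semidefinite if $\norm T\le1/2$ or if
$T\ge0$, and these bounds are optimal \cite[Theorem~0.1]{JSW2}.
Secondly, $\Wick(T)\cong\Toep_d$ and the Fock representation is
faithful if $\norm T<\sqrt2-1$, with some refinements for $T\ge0$ or
$T\le0$ \cite[Theorem~2.4.4]{JSW2}.  The second bound is what a
contraction argument requires.  This leaves open whether stability, or
even faithfulness of the Fock representation, persists in the gap
between the two results.

As far as we know, all later progress concerns operators that satisfy
the braid relation; see \cite{KOPWY,Kuzmin} for overviews.  If $T$ is
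$q$ times the flip, then the image of the Fock representation is
isomorphic to $\Toep_d$ for $\abs q<0.44$ by Dykema and
Nica~\cite{DN}.  For all $\abs q<1$, it is exact by Kennedy and
Nica~\cite{KN} and, in fact, isomorphic to $\Toep_d$ by
Kuzmin~\cite{Kuzmin}.  Other braided families are treated in
\cite{KOPWY,KP}.  We allow arbitrary $T$ and close the gap.

\begin{theorem}
  \label{the:stability}
  Let $\alpha,\beta\ge0$.  The $\Cst$-algebra $\Wick(T)$ exists and is
  isomorphic to $\Toep_d$ for all $T$ with $-\alpha\le T\le\beta$ if
  and only if $\alpha+\beta<1$.  In particular, $\Wick(T)\cong\Toep_d$
  if $\norm T<1/2$, or if $\norm T<1$ and $T$ is positive or negative.
  The constants $1/2$ and $1$ are optimal.
\end{theorem}

The main step is the following theorem, which also applies on the
boundary of the stability region.  It covers all $T$ with
$\norm T\le1/2$.

\begin{theorem}
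  \label{the:faithful}
  Let $\norm T<1$ and $-\alpha\le T\le\beta$ with $\alpha,\beta\ge0$
  and $\alpha+\beta\le1$.  Then $\Wick(T)$ is nuclear and its Fock
  representation is faithful.
\end{theorem}

The plan of its proof comes from the work of Meyer and
Mukherjee~\cite{MM} on partial product systems
$(\mathcal E_n)_{n\in\N}$.  They require a representation $(\omega_n)$
in a $\Cst$-algebra $B$ to satisfy
\begin{equation}
  \label{eq:MM}
  \omega_k(\xi)^*\omega_n(\eta)=\omega_{n-k}(S_k(\xi)^*\eta),
  \qquad k\le n,
\end{equation}
where $S_k(\xi)$ is the creation operator on the Fock module.  Then a
gauge-invariant element may be compared with its Fock blocks along the
decreasing sequence of right ideals generated by
$\omega_m(\mathcal E_m)$, $m\ge n$.  This comparison has two parts, one
for the successive quotients and one for the tail of the sequence.  It
determines the gauge-invariant ideals of the Toeplitz algebra
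\cite[Lemma~5.7 and Theorem~5.3]{MM}.

For Wick relations, \eqref{eq:MM} fails.  It remains true on the
successive quotients.  On the tail, it becomes true if we let the
annihilation operators depend on the matrix $X=(a_i^*a_j)$, the Fock
representation being the case $X=1$.  In degree $n$, the dependence on
$X$ is of order $\norm T^n$, but only in the undeformed tensor norm.
The deformed norms may differ from this one by larger exponential
factors, so we compare spectra instead of operators.  We join $X$ to $1$
by a holomorphic family.  The resulting operators have real spectrum for
real parameters and are uniformly bounded on a strip whose width is
proportional to $n$.  This forces their spectra to be constant up to
$O(1/n)$.  The argument allows coefficients in any $\Cst$-algebra, so it
gives faithfulness and nuclearity together.

If $\alpha+\beta<1$, the same comparison shows that the fixed-point
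subalgebra of the gauge action on $\Wick(T)/\Comp$ is simple.  We
describe it as an inductive limit, which gives its K-theory and the
Universal Coefficient Theorem (UCT).  A dimension count shows that
$\Wick(T)/\Comp$ is purely infinite.  Then we conclude with the
Kirchberg--Phillips Theorem and extension theory, as Kuzmin does for the
$q$-relations.  For $\norm T<1/2$, we also obtain a canonical
isomorphism.  This extends the result of Dykema and Nica to
$\abs q<1/2$.

\section{Wick relations and chains}
\label{sec:chains}

In this section, we introduce chains, which interpolate between a given
representation and the Fock representation.  We prove our substitute
for~\eqref{eq:MM}.  Then we show by an example that the condition in
Theorem~\ref{the:stability} is necessary.

Except in Example~\ref{exa:sharp}, we fix $T$, $\alpha$ and $\beta$ as
in Theorem~\ref{the:faithful}.  Decreasing $\alpha$ and $\beta$ if
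necessary, we assume $\alpha,\beta<1$.  We fix $\theta\in(0,1)$ with
$\norm T\le\theta$ and put $c\defeq(1-\beta)^{-1}$.  Then
$1+\beta c=c$ and $\alpha c\le1$.  We write $H^n$ for $H^{\otimes n}$
and $1_n$ for its identity operator; in expressions like $1\otimes V$,
the first factor is $1_1$.  The operator $T_j$ is $T$ acting on the
tensor factors $j$ and $j+1$.

Operators $a_1,\dotsc,a_d$ on a Hilbert space $K$ form a row
$V\colon H\otimes K\to K$, $e_i\otimes\xi\mapsto a_i\xi$.  The
relations~\eqref{eq:Wick} become
\begin{equation}
  \label{eq:row}
  V^*V=1+(1\otimes V)T_1(1\otimes V^*).
\end{equation}
This implies $\norm V^2\le1+\beta\norm V^2$.  Hence $\norm V^2\le c$,
the universal $\Cst$-algebra $\Wick=\Wick(T)$ exists, and
\begin{equation}
  \label{eq:X_bounds}
  1-\alpha c\le V^*V\le c.
\end{equation}
For a word $\mu=i_1\dotsm i_k$, let $a_\mu\defeq a_{i_1}\dotsm a_{i_k}$
and $e_\mu\defeq e_{i_1}\otimes\dotsb\otimes e_{i_k}$.
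By~\eqref{eq:Wick}, the elements $a_\mu a_\nu^*$ span a dense subspace
of $\Wick$.  In particular, a Fock representation is unique up to
unitary equivalence.  The \emph{gauge action} of the circle group on
$\Wick$ is given by $a_i\mapsto za_i$.

Let $D$ be a unital $\Cst$-algebra.  It is needed only to prove
nuclearity, and may be taken to be $\C$ otherwise.

\begin{definition}
  \label{def:chain}
  A \emph{chain} consists of Hilbert spaces $K_n$ for $n\ge0$ with
  unital representations of $D$, and bounded $D$-linear operators
  $v_n\colon H\otimes K_{n-1}\to K_n$ for $n\ge1$, such that
  \[
    v_{n+1}^*v_{n+1}=1+(1\otimes v_n)T_1(1\otimes v_n^*)
    \qquad\text{for all }n\ge1.
  \]
  Its \emph{initial value} is
  $X\defeq v_1^*v_1\in\Bound(H\otimes K_0)$.
\end{definition}

A unital representation of $\Wick\otimes_{\max}D$ on $K$ gives the
\emph{constant chain} $K_n=K$, $v_n=V$.  Other chains come from
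prescribing the initial value.  We call $X\in\Bound(H\otimes K)$
\emph{admissible} if it is $D$-linear, positive and invertible with
$\norm X\le c$ and $\alpha\norm X<1$.  The admissible operators form a
convex set that contains $1$.  For $X\ge0$, let
\begin{equation}
  \label{eq:Phi}
  \Phi(X)\defeq1+(1\otimes X^{1/2})T_1(1\otimes X^{1/2})
  \in\Bound(H\otimes H\otimes K).
\end{equation}
This is the map that is iterated in \cite{DN,JSW1,JSW2}.

\begin{lemma}
  \label{lem:admissible}
  Any admissible $X$ is the initial value of a chain with
  $K_n=H^n\otimes K$ and invertible operators $v_n$.
\end{lemma}

\begin{proof}
  We have $1-\alpha\norm X\le\Phi(X)\le1+\beta\norm X\le c$.  So
  $\Phi(X)$ is positive and invertible, and
  $\alpha\norm{\Phi(X)}\le\alpha+\beta\alpha\norm X$.  The right hand
  side is less than $\alpha+\beta\le1$ if $\beta>0$, and it is
  $\alpha<1$ if $\beta=0$.  Thus $\Phi(X)$ is admissible, with
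  $H\otimes K$ in place of $K$.  Put $v_n\defeq\Phi^{n-1}(X)^{1/2}$.
\end{proof}

Take $D=K=\C$ and $X=1$ in this construction.  On the full Fock space
$\Fock\defeq\bigoplus_{n\ge0}H^n$, define
\begin{equation}
  \label{eq:Fock}
  \pi_\Fock(a_i)\xi\defeq v_{n+1}(e_i\otimes\xi),\qquad\xi\in H^n.
\end{equation}
These bounded operators satisfy~\eqref{eq:row}; on $H\otimes H^0$, this
says $v_1^*v_1=1$.  The vector $\Omega=1\in H^0$ is annihilated by their
adjoints, and it is cyclic because each $v_n$ is invertible.  So
$\pi_\Fock$ is the Fock representation.  For the $q$-relations, this
model is due to Dykema and Nica.

Given a chain, define $V_{k,n}\colon H^k\otimes K_{n-k}\to K_n$ for
$0\le k\le n$ by $V_{0,n}\defeq1$ and
$V_{k,n}\defeq v_n(1\otimes V_{k-1,n-1})$.  Let $V_n\defeq V_{n,n}$.
Then
\begin{equation}
  \label{eq:V_factor}
  V_n=V_{k,n}(1_k\otimes V_{n-k}).
\end{equation}
For a constant chain, $V_{k,n}=V_k$ is the row $(a_\mu)_{\abs\mu=k}$.
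For an arbitrary operator $X$ on $H\otimes K$, define operators on
$H^n\otimes K$ by
\begin{alignat*}{2}
  R_1(X)&\defeq X,&\qquad R_{n+1}(X)&\defeq1+T_1(1\otimes R_n(X)),\\
  R_{0,n}(X)&\defeq1,&\qquad
  R_{k,n}(X)&\defeq(1\otimes R_{k-1,n-1}(X))R_n(X).
\end{alignat*}
Then $R_n(1)=1+T_1+T_1T_2+\dotsb+T_1\dotsm T_{n-1}$ is the operator that
describes Fock annihilation in~\cite{JSW2}.  It has norm at most
$(1-\theta)^{-1}$, and
\begin{equation}
  \label{eq:R_affine}
  R_n(X)=R_n(1)+T_1\dotsm T_{n-1}\bigl(1_{n-1}\otimes(X-1)\bigr).
\end{equation}

\begin{definition}
  \label{def:symbol}
  A \emph{symbol} is a finite sequence $y=(y_0,\dotsc,y_N)$ of
  self-adjoint elements $y_k\in\Bound(H^k)\otimes D$.  It defines the
  self-adjoint element
  \[
    \hat y\defeq\sum_{k=0}^N\sum_{\abs\mu=\abs\nu=k}
    a_\mu a_\nu^*\otimes(y_k)_{\mu\nu}
  \]
  of the algebraic tensor product $\Wick\odot D$.  For a chain and for
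  $X\in\Bound(H\otimes K)$, respectively, let
  \[
    y^{(n)}\defeq\sum_{k=0}^{\min\{n,N\}}V_{k,n}y_kV_{k,n}^*,\qquad
    y[n,X]\defeq\sum_{k=0}^{\min\{n,N\}}y_kR_{k,n}(X).
  \]
  These are operators on $K_n$ and $H^n\otimes K$.  In both cases, $y_k$
  acts on the first $k$ tensor factors and, through $D$, on the last
  one.
\end{definition}

The elements $\hat y$ are dense among the self-adjoint gauge-invariant
elements of $\Wick\otimes_{\max}D$.  For a constant chain and $n\ge N$,
the operator $y^{(n)}$ is the image of $\hat y$.  For the chain in
Lemma~\ref{lem:admissible} with $X=1$, it is the block of
$(\pi_\Fock\otimes\id)(\hat y)$ acting on $H^n\otimes K$.  We call this
the \emph{$n$th Fock block} of $y$.

\begin{proposition}
  \label{pro:intertwine}
  A chain with initial value $X$ satisfies
  \begin{align}
    \label{eq:annihilate}
    V_{k,n}^*V_n&=(1_k\otimes V_{n-k})R_{k,n}(X),\\
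    \label{eq:intertwine}
    y^{(n)}V_n&=V_n\,y[n,X]
  \end{align}
  for $0\le k\le n$ and all symbols $y$.  In particular,
  $V_n^*V_n=R_{n,n}(X)$.  If $X$ is admissible, then $y[n,X]$ is similar
  to a self-adjoint operator.  The operator $y[n,1]$ is similar to the
  $n$th Fock block of $y$.
\end{proposition}

\begin{proof}
  First we prove $v_n^*V_n=(1\otimes V_{n-1})R_n(X)$.  This is clear for
  $n=1$.  If it holds for $n$, then
  \begin{align*}
    v_{n+1}^*V_{n+1}
    &=1\otimes V_n+(1\otimes v_n)T_1(1\otimes v_n^*V_n)\\
    &=1\otimes V_n+(1\otimes v_n)T_1(1_2\otimes V_{n-1})
      (1\otimes R_n(X))
    =(1\otimes V_n)R_{n+1}(X),
  \end{align*}
  because $T_1$ and $1_2\otimes V_{n-1}$ act on different tensor
  factors.  It follows that
  $V_{k,n}^*V_n=(1\otimes V_{k-1,n-1}^*V_{n-1})R_n(X)$, which
  gives~\eqref{eq:annihilate} by induction on $k$.  Since $V_{n-k}$ is
  $D$-linear, $y_k(1_k\otimes V_{n-k})=(1_k\otimes V_{n-k})y_k$.  So
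  \eqref{eq:intertwine} follows from \eqref{eq:annihilate}
  and~\eqref{eq:V_factor}.  For the last two statements, use the chain
  in Lemma~\ref{lem:admissible}, in which $V_n$ is invertible.
\end{proof}

\subsection{Two examples}
\label{sec:examples}

The first example proves the necessity of the condition in
Theorem~\ref{the:stability}.

\begin{example}
  \label{exa:sharp}
  Let $\alpha,\beta\ge0$ with $\alpha+\beta\ge1$.  Decrease them so that
  $\alpha+\beta=1$.  Let $T$ be diagonal in the basis
  $(e_i\otimes e_k)$, with the eigenvalue $\beta$ on $e_1\otimes e_1$,
  the eigenvalue $-\alpha$ on $e_i\otimes e_1$ for $i\ge2$, and $0$
  otherwise.  The Wick relations are $a_i^*a_j=0$ for $i\neq j$ and
  \[
    a_1^*a_1=1+\beta a_1a_1^*,\qquad
    a_i^*a_i=1-\alpha a_1a_1^*\quad(i\ge2).
  \]
  If $\beta<1$, then $a_1=(1-\beta)^{-1/2}$ and $a_i=0$ for $i\ge2$
  define a character of $\Wick(T)$, whereas $\Toep_d$ has no characters.
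  If $\beta=1$, the first relation gives
  $\norm{a_1}^2=1+\norm{a_1}^2$ in any non-zero $\Cst$-algebra, which is
  impossible.
\end{example}

The second example shows an obstacle that occurs inside the stability
region.

\begin{example}
  \label{exa:growth}
  Let $d=3$ and $0<\tau<1$.  Let $T$ be $\tau$ times the orthogonal
  projection onto the span of $e_2\otimes e_2$ and
  $e_1\otimes e_3+e_3\otimes e_2$.  Among the relations are
  \[
    a_1^*a_1=1+\tfrac\tau2a_3a_3^*,\qquad
    a_2^*a_2=1+\tau a_2a_2^*,\qquad
    a_3^*a_1=\tfrac\tau2a_2a_3^*.
  \]
  In the Fock representation, they give $a_3^*a_1^n\Omega=0$ and then
  $\norm{a_1^n\Omega}=1$.  They also give
  \[
    \norm{a_3^*a_1^na_3\Omega}^2
    =(\tau/2)^{2n}\norm{a_2^n\Omega}^2
    =(\tau/2)^{2n}\prod_{j=1}^n\frac{1-\tau^j}{1-\tau}.
  \]
  This grows exponentially if $\tau^2>4(1-\tau)$.  So the right creation
  operator $a_\mu\Omega\mapsto a_\mu a_3\Omega$ is unbounded.  The
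  methods of \cite{KN,Kuzmin}, which use right creation operators that
  commute with the left ones modulo compact operators, are not available
  here.
\end{example}

\section{Faithfulness of the Fock representation}
\label{sec:faithful}

In this section, we show that the spectrum of $y[n,X]$ is almost
independent of the admissible operator $X$ for large $n$.  Then we prove
Theorem~\ref{the:faithful}.

The following lemma is a Banach algebra relative of Bronshtein's theorem
on the Lipschitz continuity of the roots of hyperbolic
polynomials~\cite{Bronshtein}.  The second half of its proof is the
argument with analytic discs that is familiar from the double cone
theorem of Borchers and Vladimirov (see~\cite{Borchers}).

\begin{lemma}
  \label{lem:spectral}
  Let $A$ be an entire function with values in a unital Banach algebra
  and let $L,M>0$.  Assume that $\norm{A(z)}\le M$ for
  $\abs{\Imag z}\le L$ and that $\spec A(x)\subseteq\R$ for all
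  $x\in\R$.  If $x,h\in\R$ and $\abs h\le L$, then the Hausdorff
  distance between $\spec A(x)$ and $\spec A(x+h)$ is at most
  $2M\abs h/L$.
\end{lemma}

\begin{proof}
  By Vesentini's Theorem~\cite{Vesentini}, the logarithm of the spectral
  radius of a holomorphic function is subharmonic.  We apply this to
  $\exp(\mp\mathrm iA(z))$ and see that
  \[
    u_\pm(z)\defeq\max\{\pm\Imag\lambda:\lambda\in\spec A(z)\}
  \]
  is subharmonic on $\C$.  It vanishes on $\R$ and is at most $M$ on the
  strip $\abs{\Imag z}\le L$.  The Phragm\'en--Lindel\"of principle on
  the upper and lower halves of this strip gives
  \begin{equation}
    \label{eq:wedge}
    \abs{\Imag\lambda}\le(M/L)\abs{\Imag z}\qquad
    \text{if }\lambda\in\spec A(z),\ \abs{\Imag z}\le L.
  \end{equation}

  Let $\lambda_0\in\R$ have distance more than $2M\abs h/L$ from
  $\spec A(x)$.  By symmetry, it suffices to prove
  $\lambda_0\notin\spec A(x+h)$.  Choose $\delta$ strictly between
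  $2M\abs h/L$ and this distance.  For $s\in[0,1]$ and $\abs\zeta\le1$,
  let
  \[
    B_s(\zeta)\defeq\lambda_0+\delta\zeta
    -A\bigl(x+sh(1-\zeta^2)\bigr).
  \]
  The imaginary part of the argument of $A$ has absolute value at most
  $\abs h\min\{1,2\abs{\Imag\zeta}\}$.  So $B_s(\zeta)$ is invertible
  for $\zeta\notin\R$ by~\eqref{eq:wedge}.  The elements
  $B_s(\pm1)=\lambda_0\pm\delta-A(x)$ are invertible as well.  By
  compactness, there is $C$ with $\norm{B_s(\zeta)^{-1}}\le C$ for all
  $s\in[0,1]$ and $\abs\zeta=1$.

  Consider the set of $s\in[0,1]$ for which $B_s(\zeta)$ is invertible
  on the whole closed disc.  It is open and contains $0$.  For $s$ in
  this set, the maximum principle gives $\norm{B_s(\zeta)^{-1}}\le C$ on
  the disc.  Therefore, the set is also closed.  Hence it contains $1$,
  and $B_1(0)=\lambda_0-A(x+h)$ is invertible.
\end{proof}

\begin{proposition}
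  \label{pro:compare}
  Let $y$ be a symbol.  There are numbers $\varepsilon_n=O(1/n)$,
  defined for all large $n$, with the following property.  For any
  unital representation of $D$ on a Hilbert space $K\neq0$ and any
  admissible $X\in\Bound(H\otimes K)$, the Hausdorff distance between
  $\spec y[n,X]$ and $\spec y[n,1]$ is at most $\varepsilon_n$.
\end{proposition}

\begin{proof}
  Let $y=(y_0,\dotsc,y_N)$ and put
  \[
    M\defeq1+\sum_{k=0}^N\norm{y_k}\Bigl(1+\frac1{1-\theta}\Bigr)^k,
    \qquad
    L_n\defeq\tfrac12\log(\theta^{N-n}/c).
  \]
  Let $n\ge N$ be so large that $L_n\ge\pi/2$.  Define
  $X(z)\defeq1+\sin^2(z)(X-1)$ and $A(z)\defeq y[n,X(z)]$.  This is an
  entire function.  If $z\in\R$, then $X(z)$ is admissible by convexity.
  So $A(z)$ has real spectrum by Proposition~\ref{pro:intertwine}.

  If $\abs{\Imag z}\le L_n$, then
  $\norm{X(z)-1}\le c\,\mathrm e^{2L_n}=\theta^{N-n}$.
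  By~\eqref{eq:R_affine}, this implies
  $\norm{R_m(X(z))}\le(1-\theta)^{-1}+1$ for $m\ge n-N+1$.  For
  $k\le N$, the operator $R_{k,n}(X(z))$ is a product of $k$ such
  operators, tensored with identities.  Hence $\norm{A(z)}\le M$.  Since
  $X(0)=1$ and $X(\pi/2)=X$, Lemma~\ref{lem:spectral} gives the claim
  with $\varepsilon_n\defeq\pi M/L_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:faithful}}]
  We show that the canonical surjection
  \begin{equation}
    \label{eq:max_min}
    \Wick\otimes_{\max}D\to\pi_\Fock(\Wick)\otimes_{\min}D
  \end{equation}
  is injective for each unital $\Cst$-algebra $D$.  The case $D=\C$ says
  that $\pi_\Fock$ is faithful, and then the general case says that
  $\Wick$ is nuclear.  The map~\eqref{eq:max_min} is equivariant for the
  gauge actions, and averaging over the circle is a faithful conditional
  expectation.  So it suffices to prove injectivity on the fixed-point
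  subalgebra.  Let $\rho$ be a faithful unital representation of
  $\Wick\otimes_{\max}D$ on $K$, let $y$ be a symbol, and let $\nu$ be
  the norm of the image of $\hat y$ under~\eqref{eq:max_min}.  It is
  enough to prove $\norm{\rho(\hat y)}\le\nu$.  The spectral radius of
  $y[n,1]$ is at most $\nu$ for all $n$ by
  Proposition~\ref{pro:intertwine}.

  We use the constant chain of $\rho$, with initial value $X=V^*V$.  Let
  $K_{\ge n}$ be the closure of the range of $V_n$.  These subspaces
  decrease and $K_{\ge0}=K$.  The operator $\rho(\hat y)-y^{(n)}$ is the
  sum of $V_ky_kV_k^*$ over $k>n$, so its range lies in $K_{\ge n+1}$.
  Together with~\eqref{eq:intertwine}, this shows that $K_{\ge n}$ is
  invariant under $\rho(\hat y)$.  It is reducing because $\rho(\hat y)$
  is self-adjoint.

  First we treat the successive quotients.  Let $q_n$ be the projection
  onto $K_{\ge n}\ominus K_{\ge n+1}$.  By~\eqref{eq:row}, the range of
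  $X-1$ lies in $H\otimes K_{\ge1}$.  The subspace
  $H^n\otimes K_{\ge1}$ is invariant under $\Bound(H^n)\otimes D$.  So
  it contains the range of $y[n,X]-y[n,1]$ by~\eqref{eq:R_affine}.
  Since $V_n$ maps it into $K_{\ge n+1}$, we get
  \[
    \rho(\hat y)\,q_nV_n=q_nV_n\,y[n,1].
  \]
  Let $r>\nu$ and let $e$ be the spectral projection of
  $\abs{\rho(\hat y)}$ for $[r,\infty)$.  For all $j\in\N$,
  \[
    r^j\norm{eq_nV_n}\le\norm{\rho(\hat y)^jq_nV_n}
    \le\norm{V_n}\,\norm{y[n,1]^j}.
  \]
  The spectral radius formula gives $eq_nV_n=0$.  As $q_nV_n$ has dense
  range in $q_nK$, it follows that $eq_n=0$.  Thus
  $\norm{\rho(\hat y)q_n}\le\nu$ for all $n\ge0$.

  Next we treat the tail.  Fix a large $n$.  For $0<s\le1$, the operator
  $X_s\defeq(1-s)X+s$ is admissible, because $0\le X\le c$ and
  $\alpha\norm{X_s}\le1-s+s\alpha<1$.  In the chain of
  Lemma~\ref{lem:admissible} for $X_s$, the self-adjoint operator
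  $y^{(n)}$ has norm at most $\nu+\varepsilon_n$ by
  Proposition~\ref{pro:compare}.  Proposition~\ref{pro:intertwine} turns
  this into
  \[
    R_{n,n}(X_s)\bigl(\nu+\varepsilon_n\pm y[n,X_s]\bigr)\ge0.
  \]
  The left hand side is a polynomial in $s$, so the inequality persists
  for $s=0$.  Now Proposition~\ref{pro:intertwine} for the constant
  chain gives $V_n^*(\nu+\varepsilon_n\pm\rho(\hat y))V_n\ge0$.  That
  is, $\rho(\hat y)$ has norm at most $\nu+\varepsilon_n$ on
  $K_{\ge n}$.

  Since $K=q_0K\oplus\dotsb\oplus q_{n-1}K\oplus K_{\ge n}$, we obtain
  $\norm{\rho(\hat y)}\le\nu+\varepsilon_n$.  Let $n\to\infty$.
\end{proof}

\section{The quotient by the compact operators}
\label{sec:quotient}

From now on, let $\alpha+\beta<1$ and $D=\C$.  We study the fixed-point
subalgebra of the gauge action on $\Wick/\Comp$.  We deduce that
$\Wick/\Comp$ is simple, satisfies the UCT, and has the K-theory of
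$\Cuntz_d$.

We identify $\Wick$ with $\pi_\Fock(\Wick)$ and view $V$ and $V_n$ as
rows over $\Wick$.  Now $c_0\defeq1-\alpha c>0$.
By~\eqref{eq:X_bounds}, $X\defeq V^*V\in\Mat_d(\Wick)$ satisfies
$c_0\le X\le c$.  Any operator with these bounds is admissible.  Let
\[
  S=(s_1,\dotsc,s_d)\defeq VX^{-1/2},\qquad
  S_n\defeq(s_\mu)_{\abs\mu=n}.
\]
The operators $v_n$ in~\eqref{eq:Fock} are positive.  Hence the $s_i$
are the standard creation operators $\xi\mapsto e_i\otimes\xi$ on
$\Fock$, and
\[
  \Comp(\Fock)\subseteq\Toep_d=\Cst(s_1,\dotsc,s_d)\subseteq\Wick.
\]
The ideal $\Comp(\Fock)$ is generated by $1-SS^*$.  So the
representations of
\[
  \Quot\defeq\Wick/\Comp(\Fock)
\]
correspond to the invertible solutions $V$ of~\eqref{eq:row}.  We keep
the names $V$, $X$, $S$ and $\hat y$ for the images over $\Quot$.  There
$S_n$ is unitary and $V_n$ is invertible.  Let $\Quot_0$ be the
fixed-point subalgebra of the gauge action on $\Quot$.  It contains the
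entries of $X$, and $b\mapsto S_n^*bS_n$ is an isomorphism
$\Quot_0\cong\Mat_{d^n}(\Quot_0)$.  Equation~\eqref{eq:row} becomes
\begin{equation}
  \label{eq:fixed_point}
  X=(1\otimes S)\Phi(X)(1\otimes S^*).
\end{equation}
The $\Cst$-algebra $\Quot$ is nuclear by Theorem~\ref{the:faithful}.  So
is $\Quot_0$, being the range of a conditional expectation.

\begin{proposition}
  \label{pro:core_simple}
  The $\Cst$-algebra $\Quot_0$ is simple.
\end{proposition}

\begin{proof}
  Let $I\subsetneq\Quot_0$ be an ideal and let $y$ be a symbol.  Then
  $S_n^*IS_n=\Mat_{d^n}(I_n)$ for an ideal $I_n\subsetneq\Quot_0$.  The
  element $B_n\defeq S_n^*V_n$ is invertible in $\Mat_{d^n}(\Quot_0)$,
  and $S_n^*\hat yS_n=B_n\,y[n,X]\,B_n^{-1}$ for large $n$
  by~\eqref{eq:intertwine}.  So the spectrum of $\hat y$ in $\Quot_0/I$
  is the spectrum of $y[n,X]$ in $\Mat_{d^n}(\Quot_0/I_n)$.  Represent
  $\Quot_0/I_n$ faithfully and unitally on a Hilbert space.  The image
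  of $X$ is admissible.  Hence Proposition~\ref{pro:compare} gives
  \[
    \norm{\hat y+I}=\lim_{n\to\infty}\norm{\pi_\Fock(\hat y)|_{H^n}}.
  \]
  The right hand side does not depend on $I$.  Comparing with the zero
  ideal, we see that $\Quot_0\to\Quot_0/I$ is isometric on a dense set
  of self-adjoint elements.  Thus $I=0$.
\end{proof}

Let $\mathcal A$ be the universal unital $\Cst$-algebra generated by the
entries of a self-adjoint $d\times d$-matrix $Z$ with $c_0\le Z\le c$.
Since $c_0\le\Phi(Z)\le c$, there is a unital homomorphism
$\varphi\colon\mathcal A\to\Mat_d(\mathcal A)$ with
$(\id\otimes\varphi)(Z)=\Phi(Z)$.

\begin{proposition}
  \label{pro:limit}
  The $\Cst$-algebra $\Quot_0$ is the inductive limit of
  $\Mat_{d^n}(\mathcal A)$, $n\in\N$, with the connecting maps
  $\id\otimes\varphi$.
\end{proposition}

\begin{proof}
  Call this limit $\mathcal B$.  Let
  $\iota\colon\mathcal A\to\Quot_0$ map the entries of $Z$ to those of
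  $X$.  Define $\iota_n\colon\Mat_{d^n}(\mathcal A)\to\Quot_0$ by
  $\iota_n(b)\defeq S_n(\id\otimes\iota)(b)S_n^*$.
  Equation~\eqref{eq:fixed_point} says that $\iota=\iota_1\circ\varphi$.
  So the maps $\iota_n$ are compatible and induce
  $\iota_\infty\colon\mathcal B\to\Quot_0$.

  Compatibility implies
  $S_k^*\iota(\mathcal A)S_k\subseteq\Mat_{d^k}(\iota(\mathcal A))$.
  The elements $B_k=S_k^*V_k$ satisfy
  \[
    B_{k+1}=(1\otimes S_k^*)X^{1/2}(1\otimes S_k)(1\otimes B_k).
  \]
  So $B_k\in\Mat_{d^k}(\iota(\mathcal A))$ by induction.  Therefore,
  $V_ky_kV_k^*=S_kB_ky_kB_k^*S_k^*$ is in the range of $\iota_k$ for all
  $y_k\in\Bound(H^k)$.  Thus $\iota_\infty$ is surjective.

  Splitting off the first tensor factor in $\Mat_{d^{n+1}}(\mathcal A)$
  defines an isomorphism $\sigma\colon\mathcal B\to\Mat_d(\mathcal B)$.
  On the image of $\mathcal A$, it is given by $\varphi$.  Let $\rho_0$
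  be a faithful unital representation of $\mathcal B$.  Any unital
  representation of $\Mat_d(\mathcal B)$ is equivalent to
  $\id\otimes\rho'$ for a unital representation $\rho'$ of $\mathcal B$.
  So $\rho_0$ belongs to a family $(\rho_n)_{n\in\Z}$ with
  $\rho_{n+1}\simeq(\id\otimes\rho_n)\circ\sigma$ for all $n$.  Let
  $\rho\defeq\bigoplus_{n\in\Z}\rho_n$, acting on $K$.  It is faithful,
  and there is a unitary $S'\colon H\otimes K\to K$ with
  \begin{equation}
    \label{eq:S_prime}
    \rho(b)=S'\,(\id\otimes\rho)(\sigma(b))\,S'^*
    \qquad\text{for all }b\in\mathcal B.
  \end{equation}
  Let $Z'\in\Bound(H\otimes K)$ be the image of $Z$.
  Then~\eqref{eq:S_prime} gives
  $Z'=(1\otimes S')\Phi(Z')(1\otimes S'^*)$.  Hence
  $V'\defeq S'Z'^{1/2}$ is an invertible solution of~\eqref{eq:row}.  It
  defines a representation $\pi$ of $\Quot$ that maps $X$ to $Z'$ and
  $S$ to $S'$.  So $\pi\circ\iota_\infty$ and $\rho$ agree on the image
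  of $\mathcal A$.  By induction and~\eqref{eq:S_prime}, they agree on
  the image of each $\Mat_{d^n}(\mathcal A)$.  Thus
  $\pi\circ\iota_\infty=\rho$, and $\iota_\infty$ is injective.
\end{proof}

\begin{theorem}
  \label{the:K-theory}
  The $\Cst$-algebra $\Quot$ is simple and satisfies the UCT.  The group
  $\mathrm K_1(\Quot)$ vanishes, and
  $\mathrm K_0(\Quot)\cong\Z/(d-1)$ with $[1]\mapsto1$.
\end{theorem}

\begin{proof}
  The path $(1-s)Z+s$, $s\in[0,1]$, shows that the unit map
  $\C\to\mathcal A$ is a homotopy equivalence.  So the inclusions
  $\Mat_{d^n}\to\Mat_{d^n}(\mathcal A)$ are homotopy equivalences.  They
  are compatible with the connecting maps and induce a unital map
  $j\colon\Mat_{d^\infty}\to\Quot_0$.  E-theory has a natural Milnor
  $\varprojlim^1$-sequence for sequential inductive limits of separable
  $\Cst$-algebras in the first variable \cite[Chapter~7]{GHT}.  By the
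  Five Lemma, $j$ induces an isomorphism on $\mathrm E(-,B)$ for all
  separable $B$.  So it is invertible in E-theory.  E-theory agrees with
  KK-theory if the first variable is nuclear
  \cite[Theorem~25.6.3]{Blackadar}.  Hence $j$ is a KK-equivalence.
  Thus $\Quot_0$ satisfies the UCT, $\mathrm K_1(\Quot_0)=0$, and
  $\mathrm K_0(\Quot_0)=\Z[1/d]$ with $[1]=1$.

  Let $u_1,\dotsc,u_d$ be isometries on $\ell^2(\N)$ with
  $\sum u_iu_i^*=1$.  Then $w\defeq\sum s_i\otimes u_i^*$ is a unitary
  multiplier of $\Quot\otimes\Comp$ of degree $1$ for the gauge action.
  So the $k$th spectral subspace is $(\Quot_0\otimes\Comp)w^k$, and
  \[
    \Quot\otimes\Comp\cong(\Quot_0\otimes\Comp)\rtimes_\gamma\Z,
    \qquad\gamma\defeq\operatorname{Ad}w.
  \]
  For a rank-one projection $e$, we have
  $w^*(1\otimes e)w=\sum_i1\otimes u_ieu_i^*$.  So $\gamma^{-1}$ acts on
  $\Z[1/d]$ by multiplication with $d$.  In particular, $\gamma^k$ is
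  outer for $k\neq0$.  The reduced crossed product of a simple
  $\Cst$-algebra by a discrete group of outer automorphisms is simple
  \cite[Theorem~3.1]{Kishimoto}.  So $\Quot$ is simple by
  Proposition~\ref{pro:core_simple}.  The UCT passes to crossed products
  by $\Z$, and the Pimsner--Voiculescu sequence gives the K-groups
  (see~\cite{Blackadar}).
\end{proof}

\section{The isomorphism with the Cuntz--Toeplitz algebra}
\label{sec:isomorphism}

We still assume $\alpha+\beta<1$.  One more property of $\Quot$ is
needed before we can apply the classification of Kirchberg algebras.

\begin{theorem}
  \label{the:purely_infinite}
  The simple $\Cst$-algebra $\Quot$ is purely infinite.
\end{theorem}

The proof rests on two lemmas.  The first says that the entries of the
$d^n\times d^n$-matrix $V_n^*a_\mu a_\nu^*V_n$ nearly lie in a space of
subexponential dimension.  Let $J_n\defeq\lceil n^{2/3}\rceil$.  Let
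$\mathcal L_n\subseteq\Quot$ be the span of all products of at most
$3J_n$ factors $a_i$ or $a_i^*$.  Then
$\dim\mathcal L_n\le(2d+1)^{3J_n}$.

\begin{lemma}
  \label{lem:small_space}
  Let $b$ be a linear combination of the elements $a_\mu a_\nu^*$.
  There are $A_n(b)\in\Bound(H^n)\otimes\mathcal L_n$ with
  $\norm{V_n^*bV_n-A_n(b)}^{1/n}\to0$.
\end{lemma}

\begin{proof}
  By linearity and taking adjoints, we may assume $b=a_\mu a_\nu^*$ with
  $k\defeq\abs\mu\le l\defeq\abs\nu$.  Let $n\ge l$ and $m\defeq n-l$.
  Equation~\eqref{eq:annihilate} gives $a_\nu^*V_n=V_mQ_\nu$ with
  $Q_\nu\defeq(\langle e_\nu|\otimes1_m)R_{l,n}(X)$, and similarly
  $a_\mu^*V_n=V_{n-k}Q_\mu$.  Since $V_{n-k}=V_m(1_m\otimes V_{l-k})$,
  we get
  \begin{equation}
    \label{eq:sandwich}
    V_n^*bV_n=Q_\mu^*\,(1_m\otimes V_{l-k}^*)\,R_{m,m}(X)\,Q_\nu.
  \end{equation}
  The three factors other than $R_{m,m}(X)$ are bounded uniformly in
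  $n$.  Their entries are polynomials in $a_i,a_i^*$ of degree at most
  $2l$.

  Now $R_{m,m}(X)$ is the product of $1_{m-j}\otimes R_j(X)$ for
  $j=1,\dotsc,m$.  Write $R_j(X)=R_j(1)+\Delta_j$.
  By~\eqref{eq:R_affine}, $\norm{\Delta_j}\le c\,\theta^{j-1}$ and the
  entries of $\Delta_j$ have degree at most $2$, whereas $R_j(1)$ is a
  scalar matrix.  Expand the product.  A term with at least $J_n$
  factors $\Delta_j$ involves distinct indices $j$, so the sum of their
  exponents $j-1$ is at least $J_n(J_n-1)/2$.  Hence all such terms
  together have norm at most
  \[
    \theta^{J_n(J_n-1)/2}\bigl(c+(1-\theta)^{-1}\bigr)^n.
  \]
  The $n$th root of this tends to $0$.  Define $A_n(b)$ by omitting
  these terms in~\eqref{eq:sandwich}.  Its entries have degree at most
  $2J_n+6l$, so they lie in $\mathcal L_n$ for large $n$.  For the
  remaining $n$, put $A_n(b)\defeq0$.
\end{proof}

The second lemma is the construction of quantum error-correcting codes
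by Knill, Laflamme and Viola~\cite{KLV}.  We recall its short proof.

\begin{lemma}
  \label{lem:code}
  Let $A_1,\dotsc,A_p$ be self-adjoint operators on a Hilbert space of
  dimension greater than $(m-1)(p+1)^2$.  There are unit vectors
  $\xi_1,\dotsc,\xi_m$ with
  $\langle\xi_i\mid A_k\xi_j\rangle
  =\delta_{ij}\langle\xi_1\mid A_k\xi_1\rangle$ for all $i,j,k$.
\end{lemma}

\begin{proof}
  Choose unit vectors $\eta_a$ for $1\le a\le(m-1)(p+1)+1$ one after
  another, so that $\eta_a$ is orthogonal to $\eta_{a'}$ and
  $A_k\eta_{a'}$ for all $a'<a$ and all $k$.  The dimension is large
  enough for this.  Consider the points
  $P_a\defeq(\langle\eta_a\mid A_k\eta_a\rangle)_k\in\R^p$.  By
  Tverberg's Theorem~\cite{Tverberg}, any family of $(m-1)(p+1)+1$
  points in $\R^p$ splits into $m$ subfamilies whose convex hulls have a
  common point.  So there are disjoint index sets $I_1,\dotsc,I_m$ and
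  $\lambda_a\ge0$ with $\sum_{a\in I_i}\lambda_a=1$, such that
  $\sum_{a\in I_i}\lambda_aP_a$ is independent of $i$.  Put
  $\xi_i\defeq\sum_{a\in I_i}\lambda_a^{1/2}\eta_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:purely_infinite}}]
  Let $\Sigma\subseteq\Quot$ be finite, $m\ge1$ and $0<\varepsilon<1$.
  We claim that there are $r_1,\dotsc,r_m\in\Quot$ with $r_1^*r_1=1$ and
  \begin{equation}
    \label{eq:twins}
    \norm{r_i^*br_j-\delta_{ij}r_1^*br_1}<\varepsilon
    \qquad\text{for all }b\in\Sigma,\ 1\le i,j\le m.
  \end{equation}
  We may assume $1\in\Sigma$.  Then~\eqref{eq:twins} forces
  $\norm{r_i}^2<2$.  So it suffices to treat the case where $\Sigma$
  lies in the dense subspace spanned by the elements $a_\mu a_\nu^*$.

  Expand each $A_n(b)$, $b\in\Sigma$, in a basis of $\mathcal L_n$ and
  take real and imaginary parts of the coefficients.  This gives
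  $p\le2\abs\Sigma(2d+1)^{3J_n}$ self-adjoint operators on $H^n$.  For
  large $n$, we have $d^n>(m-1)(p+1)^2$.  Let
  $\xi_1,\dotsc,\xi_m\in H^n$ be the vectors from Lemma~\ref{lem:code}
  and put $x_i\defeq V_n(\xi_i\otimes1)\in\Quot$.  Then
  \[
    \norm{x_i^*bx_j-\delta_{ij}x_1^*bx_1}\le2\norm{V_n^*bV_n-A_n(b)}.
  \]
  Since $V^*V\ge c_0$, we have $V_n^*V_n\ge c_0^n$ and hence
  $x_1^*x_1\ge c_0^n$.  Let $r_i\defeq x_i(x_1^*x_1)^{-1/2}$.  Then
  $r_1^*r_1=1$, and the left hand side of~\eqref{eq:twins} is at most
  $2c_0^{-n}\norm{V_n^*bV_n-A_n(b)}$.  This tends to $0$ by
  Lemma~\ref{lem:small_space}.  The claim follows.

  Now let $b\in\Quot$ be positive and non-zero.  Since $\Quot$ is simple
  and unital, there are $w_1,\dotsc,w_m\in\Quot$ with
  $\sum_jw_j^*bw_j=1$.  Apply the claim to the elements $w_i^*bw_j$ with
  $\varepsilon=1/(2m^2)$, and let $x\defeq\sum_jw_jr_j$.  Then $x^*bx$
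  has distance at most $1/2$ from $\sum_jr_1^*w_j^*bw_jr_1=1$.  So it is
  invertible, and $x'\defeq x(x^*bx)^{-1/2}$ satisfies $x'^*bx'=1$.  As
  $\Quot\neq\C$, this means that $\Quot$ is purely infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:stability}}]
  Example~\ref{exa:sharp} shows that $\alpha+\beta<1$ is necessary.
  Assume $\alpha+\beta<1$.  By the Kirchberg--Phillips Theorem
  \cite[Theorem~4.2.4]{Phillips}, a unital, separable, nuclear, simple,
  purely infinite $\Cst$-algebra with the UCT is determined by its
  K-groups and the class of the unit.  Hence Theorems
  \ref{the:K-theory} and~\ref{the:purely_infinite} give an isomorphism
  $\psi\colon\Cuntz_d\to\Quot$.  We view it as a unital embedding into
  the Calkin algebra of $\Fock$.

  Such an embedding sends the row of generators of $\Cuntz_d$ to a row
  whose lifts are Fredholm operators $H\otimes\Fock\to\Fock$.  Two
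  unital embeddings are conjugate by a unitary on $\Fock$ if and only if
  these Fredholm indices agree.  This is the computation of the strong
  Ext-group of $\Cuntz_d$ in \cite{PS,PP}; see also
  \cite[Section~V.6]{Davidson}.  We compare $\psi$ with the standard
  embedding, which is given by the row $S$.  Let
  $t_1,\dotsc,t_d\in\Quot$ be the images of the generators under $\psi$.
  Then $u\defeq\sum t_is_i^*$ is a unitary in $\Quot$ with $t_i=us_i$.
  Its index vanishes because $\mathrm K_1(\Quot)=0$.  So the two rows
  have the same index, and the two embeddings are conjugate.  The
  preimages of their ranges in $\Bound(\Fock)$ are $\Wick$ and
  $\Toep_d$.  Thus $U\Wick U^*=\Toep_d$ for a unitary $U$ on $\Fock$.
\end{proof}

\subsection{The canonical isometries}
\label{sec:canonical}

The unitary $U$ above is not explicit.  We show that $U=1$ works on the
largest norm ball inside the stability region.  The proof replaces the
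contraction estimates in \cite{DN,JSW1,JSW2} by the argument of Earle
and Hamilton~\cite{EH} for holomorphic maps.

\begin{proposition}
  \label{pro:canonical}
  If $\norm T<1/2$, then the isometries $s_1,\dotsc,s_d$ generate
  $\Wick(T)$.
\end{proposition}

\begin{proof}
  Since $\Toep_d$ contains $\Comp(\Fock)$ and $V=SX^{1/2}$, it suffices
  to show that the entries of $X$ belong to $\Cst(s_1,\dotsc,s_d)$ in
  $\Quot$.  For $Y$ in the open unit ball of $\Mat_{d^n}(\Quot)$,
  $n\ge1$, let
  \[
    \Psi(Y)\defeq\bigl(1\otimes(1+Y)^{1/2}\bigr)T_1
    \bigl(1\otimes(1+Y)^{1/2}\bigr)\in\Mat_{d^{n+1}}(\Quot).
  \]
  This map is holomorphic, and $\Phi(1+Y)=1+\Psi(Y)$ for self-adjoint
  $Y$.  Von Neumann's inequality gives $\norm{(1+Y)^{1/2}}\le\sqrt2$.
  So $\norm{\Psi(Y)}\le2\norm T<1$.

  Let $\ell(Y,W)$ be the supremum of $\abs{g'(Y)W}$ over all holomorphic
  maps $g$ from the open unit ball to the open unit disc.  Linear
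  functionals and Cauchy's estimate give
  $\norm W\le\ell(Y,W)\le\norm W/(1-\norm Y)$.  Holomorphic maps between
  open unit balls do not increase $\ell$.  Choose $\eta>0$ with
  $2\norm T(1+2\eta)<1$.  For fixed $Y$, the map
  $Y'\mapsto\Psi(Y')+\eta(\Psi(Y')-\Psi(Y))$ has values in the open unit
  ball.  Differentiating it at $Y$ gives
  \[
    (1+\eta)\,\ell\bigl(\Psi(Y),\Psi'(Y)W\bigr)\le\ell(Y,W).
  \]
  We iterate this and integrate along the segment from $0$ to $Y$ to get
  \[
    \norm{\Psi^n(Y)-\Psi^n(0)}\le(1+\eta)^{-n}\frac{\norm Y}{1-\norm Y}.
  \]
  This applies to $Y=X-1$, because~\eqref{eq:row} implies
  $\norm{X-1}\le\norm T/(1-\norm T)<1$.
  Iterating~\eqref{eq:fixed_point} gives
  $X=(1\otimes S_n)(1+\Psi^n(X-1))(1\otimes S_n^*)$.  Hence $X$ is the
  norm limit of $(1\otimes S_n)(1+\Psi^n(0))(1\otimes S_n^*)$.  This
  finishes the proof because $\Psi^n(0)$ is a scalar matrix.
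\end{proof}

\begin{remark}
  For the $q$-relations, Proposition~\ref{pro:canonical} says that the
  unitary of Dykema and Nica carries the Fock algebra onto $\Toep_d$ for
  all $\abs q<1/2$.  We do not know whether the isometries $s_i$
  generate $\Wick(T)$ throughout the region $\alpha+\beta<1$.
  Theorem~\ref{the:stability} is optimal among conditions of the form
  $-\alpha\le T\le\beta$ with $\alpha,\beta\ge0$.  It does not decide
  the isomorphism class for an individual operator $T$ outside this
  region.
\end{remark}

\end{document}
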